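\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\PMod}{\operatorname{PMod}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ht}{\mathrm{H\widetilde{ome}o}_+(S^1)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Rigidity and flexibility of mapping class group actions]{Rigidity and flexibility of mapping class group actions on $\mathbb{R}$ and on $S^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mann and Wolff showed that the mapping class group of a surface of genus at least two with one marked point has essentially one action on the circle. We determine what becomes of this rigidity for any number of marked points and boundary components. In genus at least two, every action of the pure mapping class group on $\mathbb{R}$ without global fixed points singles out one boundary component, and assigns an order in $\{1,2,\dots,\infty\}$ to every other boundary component and marked point. In genus at least three the same data is attached to every nontrivial action on $S^1$. If all orders are $1$ or $\infty$, they determine the action up to semiconjugacy. In every other case they are shared by continuum many semiconjugacy classes. In particular, rigidity fails in every positive genus as soon as there is a second marked point.
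\end{abstract}

\maketitle

\section{Introduction}

Write $\Sigma_{g,n}^b$ for the oriented surface of genus $g$ with $n$ marked points and $b$ boundary components, and $\PMod(\Sigma_{g,n}^b)$ for its pure mapping class group. Marked points and boundary components are both called \emph{holes}, and $T_c$ is the Dehn twist about a curve $c$. All actions preserve orientation.

When there is a single hole, actions on one-manifolds are well understood. Answering a question of Farb \cite[Question 6.2]{Fa}, Mann and Wolff \cite{MW} proved that for $g\geq 2$ every action of $\Mod(\Sigma_{g,1})$ on $S^1$ with infinite image is semiconjugate to the standard one, up to reversing the circle. Clay and Ghaswala \cite{CG} deduced that every left ordering of $\Mod(\Sigma_g^1)$ computes the fractional Dehn twist coefficient. Calegari and Chen \cite{CC} found a similar rigidity for the plane minus a Cantor set. For braid groups and in genus one, Ba, Clay and Ghaswala \cite{BCG} showed that the standard action is recognised by one test element: it is the only action in which a particular Dehn twist has translation number zero. The actions that fail their test are not treated there, and neither are surfaces of positive genus with several holes.

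In this paper we consider all actions, for any number of holes. There are natural examples beyond the Nielsen--Thurston action. One can choose a boundary component $d$, fill in the other holes with cone points, and act on the geodesic rays that leave $d$ in the resulting orbifold. Our first result says that every action carries the data of such an orbifold. For a hole $p\neq d$, let $c_p$ be a curve which cuts off an annulus bounded by $d$ and containing the single further hole $p$. Any two choices of $c_p$ differ by a mapping class. Translation number is denoted by $\tau$.

\begin{theorem}\label{thm:type}
Let $g\geq 2$, and suppose that $\PMod(\Sigma_{g,n}^b)$ acts on $\RR$ without global fixed points. Then $b\geq 1$, and there is exactly one boundary component $d$ such that $T_d$ has no fixed point. Conjugate the action, reversing $\RR$ if necessary, so that $T_d(x)=x+1$. Then for every hole $p\neq d$,
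\[ \tau(T_{c_p})=1/m_p \quad\text{for some } m_p\in\{1,2,3,\dots,\infty\}. \]
Every choice of $d$ and of the orders $m_p$ occurs.
\end{theorem}

We call an action with $T_d(x)=x+1$ \emph{normalised}, and $(d,(m_p))$ its \emph{type}. In view of \cite{MW} one might expect the type to determine the action. Our main result says exactly when it does.

\begin{theorem}\label{thm:dichotomy}
Let $g\geq 2$ and fix a type $(d,(m_p))$.
\begin{enumerate}
\item If every $m_p$ is $1$ or $\infty$, then all normalised actions of this type are semiconjugate.
\item Otherwise there is a continuous path of normalised actions of this type along which the translation number of some element is not constant. In particular the type contains continuum many semiconjugacy classes.
\end{enumerate}
\end{theorem}

Thus $\Mod(\Sigma_g^1)$ is the only one of the groups $\PMod(\Sigma_{g,n}^b)$, with $g\geq2$ and $b\geq 1$, that has fewer than continuum many classes of actions. The corresponding statement for the circle is as follows.

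\begin{theorem}\label{thm:circle}
\begin{enumerate}
\item Let $g\geq 3$ and $n\geq1$. For every nontrivial action of $\PMod(\Sigma_{g,n})$ on $S^1$ there is a unique marked point such that, on replacing it by a boundary component and reversing $S^1$ if necessary, the action lifts to a normalised action of $\PMod(\Sigma_{g,n-1}^1)$ on $\RR$. So the action has a type, and Theorem \ref{thm:dichotomy} applies.
\item For all $g\geq 1$ and $n\geq 2$, the group $\PMod(\Sigma_{g,n})$ has continuum many faithful actions on $S^1$, no two of which are semiconjugate.
\end{enumerate}
\end{theorem}

For left orderings, we obtain a version of the cofinality theorem of \cite{CG} for several boundary components, and a version of the test of \cite{BCG} in higher genus. Here $c(h,d)$ is the fractional Dehn twist coefficient of $h$ at $d$.

\begin{corollary}\label{cor:orders}
Let $g\geq2$ and $b\geq 1$.
\begin{enumerate}
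\item In every left ordering of $\PMod(\Sigma_{g,n}^b)$, exactly one boundary twist $T_d$ is cofinal. Every product of nonzero powers of all the boundary twists is cofinal.
\item Suppose that $T_d$ is positive and cofinal. The translation number of every $h$ in the ordering equals $c(h,d)$ if and only if no $T_{c_p}$ is cofinal.
\item If $n+b\geq 2$, then left orderings define continuum many different translation number functions.
\end{enumerate}
\end{corollary}

The deformations in Theorem \ref{thm:dichotomy}(2) cannot come from twisting by characters, since the groups are perfect for $g\geq3$. Instead we start from an orbifold action, in which the $m_p$-th power of the loop around a cone point acts trivially, and we make this power act nontrivially. The construction resembles bending \cite{JM}. Its infinitesimal form is a cocycle that counts crossings with arcs between cone points. To integrate the cocycle we find an interval in the circle whose relevant translates, of which there are infinitely many, are pairwise disjoint.

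We do not describe every action of a flexible type, and we do not classify types in genus below two. Also, the actions in Theorem \ref{thm:circle}(2) are made faithful by blowing up an orbit. This leaves the following open.

\begin{question}
Does every flexible type contain an action of $\PMod(\Sigma_{g,n})$ on $S^1$ that is both faithful and minimal?
\end{question}

\subsection{Organisation of the paper}
Section \ref{sec:background} collects facts about translation numbers and mapping class groups, and describes the orbifold actions. In Section \ref{sec:type} we define the type of an action. Section \ref{sec:rigid} treats the rigid types and Section \ref{sec:flex} the flexible ones. Section \ref{sec:circle} deduces the results on the circle and on left orderings.

\section{Background}\label{sec:background}

\subsection{Translation numbers and semiconjugacy}
We refer to \cite{Gh} for this material. Let $\Ht$ be the group of increasing homeomorphisms of $\RR$ that commute with $x\mapsto x+1$. On this group $\tau$ is continuous, conjugation invariant, additive on commuting elements, and satisfies
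\[ |\tau(fh)-\tau(f)-\tau(h)|\leq 1. \]
An element has a fixed point if and only if its translation number is zero.

A subgroup $H\leq\Ht$ is \emph{elementary} if $\tau|_H$ is a homomorphism, or equivalently if $H$ preserves a probability measure on $S^1$. A nonelementary subgroup has a unique minimal set in $S^1$. Collapsing the gaps of this set gives the \emph{minimal model}, whose centraliser in $\Ht$ is infinite cyclic, generated by a root of $x\mapsto x+1$. Consequently:
\begin{equation}\label{eq:commute}
\text{a subgroup that commutes with a nonelementary subgroup is elementary.}
\end{equation}
Two nonelementary actions are semiconjugate if and only if their minimal models are conjugate. By Matsumoto \cite{Ma1}, the semiconjugacy class of an action on $S^1$ is determined by the rotation numbers of its elements together with the cocycle $\tau(\tilde f\tilde h)-\tau(\tilde f)-\tau(\tilde h)$.

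By a \emph{component} of a homeomorphism of $\RR$, or of a group of them, we mean a component of the set of points that it moves. Finitely many commuting homeomorphisms of an open interval, each with a fixed point, have a common fixed point. Commuting homeomorphisms permute one another's components, and two such components are nested or disjoint.

\subsection{Mapping class groups}
We use the following facts from \cite{FM,Ko}. In positive genus the pure mapping class group is generated by boundary twists and nonseparating twists, and the latter are all conjugate. Its abelianisation is finite for $g\geq2$ and trivial for $g\geq3$. In genus one, the sum of the boundary twists is homologous to twelve times a nonseparating twist. The group of a surface with marked points is a quotient of the group of the surface in which they are replaced by boundary components.

Let $Z$ be a four-holed sphere with boundary curves $d,u_1,u_2,u_3$. The lantern relation can be written
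\begin{equation}\label{eq:lantern}
P_1P_2P_3=T_d,\qquad P_i=T_{x_i}T_{u_i}^{-1},
\end{equation}
where $x_i$ separates $d\cup u_i$ from the other two boundary curves. The element $P_i$ pushes $d$ around $u_i$.

\begin{lemma}\label{lem:lantern}
Let the mapping class group of a surface act by elements of $\Ht$. Suppose that $Z$ is a subsurface as above, that $d$ is a boundary component of the surface, and that $u_1,u_2$ are nonseparating. Then $|\tau(T_d)-\tau(P_3)|\leq1$. If $\tau(T_d)\neq\tau(P_3)$, then $\Mod(Z)$ is nonelementary. If $u_3$ is also nonseparating, then $\tau(P_3)=0$.
\end{lemma}

\begin{proof}
If $u_i$ is nonseparating then so is $x_i$. The two twists in $P_i$ then commute and are conjugate, so $\tau(P_i)=0$. Now use $\tau(P_1P_2)=\tau(T_d)-\tau(P_3)$.
\end{proof}

We need two rigidity theorems.

\begin{theorem}[Mann--Wolff \cite{MW}]\label{thm:MW}
For $g\geq2$, every action of $\Mod(\Sigma_{g,1})$ on $S^1$ has finite image or is, up to orientation, semiconjugate to the standard action.
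\end{theorem}

Let the fundamental group of a surface $S$ of finite type, with $\chi(S)<0$, act on $S^1$. Its \emph{Euler number} is the sum, over the pairs of pants in a pants decomposition, of the numbers $\tau(\tilde f\tilde h)-\tau(\tilde f)-\tau(\tilde h)$. Here $f,h,(fh)^{-1}$ are the positively oriented boundary loops of the pair of pants.

\begin{theorem}[Matsumoto \cite{Ma2}; Burger--Iozzi--Wienhard {\cite[Section 4]{BIW}}]\label{thm:BIW}
An action with Euler number $\pm\chi(S)$ is, up to orientation, semiconjugate to the holonomy of a hyperbolic structure of finite area.
\end{theorem}

\subsection{Orbifold actions}\label{sub:orb}
Let $g\geq1$. Choose a marked point $*$ of $\Sigma_{g,n}$ and an order $m_p\in\{1,2,\dots,\infty\}$ for every other marked point $p$. Let $O$ be the orbifold with a cone point of order $m_p$ at $p$. The point $*$ and the points of order $1$ are ordinary points, and the points of order $\infty$ are punctures. Assume that $O$ is hyperbolic, which is automatic if $g\geq2$ or some $m_p\geq2$. Write $O=\HH^2/Q$ for a lattice $Q$.

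The group $\PMod(\Sigma_{g,n})$ acts on $Q=\pi_1^{\mathrm{orb}}(O,*)$ by automorphisms preserving the parabolic elements. It therefore acts on $S^1=\partial\HH^2$, and we call this action $\rho_O$. Point-pushes of $*$ act as elements of $Q$, so $\rho_O$ is minimal and nonelementary. The twist $T_{c_p}$, which pushes $*$ around $p$, acts as a rotation through $\pm2\pi/m_p$, or as a parabolic if $m_p=\infty$.

Geodesic rays identify $\partial\HH^2$ with the tangent directions at $*$. So, as for the standard action, the Euler class of $\rho_O$ is that of the central extension obtained by replacing $*$ with a boundary component $d$. After a choice of orientation, $\rho_O$ lifts to a normalised action $\tilde\rho_O$ of $\PMod(\Sigma_{g,n-1}^1)$ on $\RR$.

\section{The type of an action}\label{sec:type}

In this section and the next, $g\geq2$, $\Sigma=\Sigma_g^r$ with $r\geq1$, and $M=\Mod(\Sigma)$. Every group in Theorem \ref{thm:type} is a quotient of such a group, so it is enough to consider these.

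\begin{proposition}\label{prop:unique}
Suppose that $M$ acts on $\RR$ and that some boundary twist has no fixed point. Then exactly one boundary twist $T_d$ has no fixed point. In the minimal model $T_d$ generates the centraliser, and the other boundary twists act trivially.
\end{proposition}

\begin{proof}
We may assume that the given twist is $x\mapsto x+1$. Since $H_1(M)$ is finite, the action is nonelementary. Pass to the minimal model, and change coordinates so that its centraliser is generated by $x\mapsto x+1$. The twist about the boundary component $d_i$ is then $x\mapsto x+a_i$ with $a_i\in\ZZ$.

Choose a four-holed sphere $Z_i$ bounded by $d_i$ and three nonseparating curves. By Lemma \ref{lem:lantern}, $|a_i|\leq1$, and $\Mod(Z_i)$ is nonelementary if $a_i\neq0$. A closed surface of genus $g\geq2$ contains two disjoint pairs of pants bounded by nonseparating curves. So for $i\neq j$ we may choose $Z_i$ and $Z_j$ disjoint. By \eqref{eq:commute}, at most one $a_i$ is nonzero.
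\end{proof}

\begin{proposition}\label{prop:exists}
If $M$ acts on $\RR$ without global fixed points, then some boundary twist has no fixed point.
\end{proposition}

\begin{proof}
We induct on $r$. Suppose that all boundary twists have fixed points. Their common fixed set is nonempty, closed and invariant, hence unbounded in both directions. Restrict to this set and extend affinely over its gaps. This gives an action without global fixed points in which all boundary twists are trivial, that is, an action of $\PMod(\Sigma_{g,r})$.

Suppose that $r\leq3$. The automorphism $(x,y)\mapsto(e^{2\pi i/(2g+1)}x,y)$ of the closed surface $y^2=x^{2g+1}-1$ has three fixed points, so it defines an element of finite order in $\PMod(\Sigma_{g,r})$. Such an element acts trivially on $\RR$. It carries the preimage of the segment between two consecutive roots of unity to a curve meeting that preimage once. Hence the twists about some two curves meeting once have the same action. As in \cite{LM}, it follows that all nonseparating twists have the same action. So the action factors through the finite abelianisation and is trivial, a contradiction.

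Suppose that $r\geq4$. Choose disjoint pairs of pants $A$ and $B$, each containing two boundary components of $\Sigma$, and let $\alpha,\beta$ be their third boundary curves. Put $Y=\Sigma\setminus(A\cup B)$. The group $\Mod(Y)$ contains a nonseparating twist, so it acts nontrivially. Let $I$ be one of its components, and let $I_A\supset I$ be a component of $\Mod(\Sigma\setminus A)$. By induction some boundary twist of $\Sigma\setminus A$ has no fixed point in $I_A$, and this can only be $T_\alpha$. In the same way $T_\beta$ has no fixed point in a component $I_B\supset I$. So two boundary twists of $Y$ act on $I$ without fixed points, which contradicts Proposition \ref{prop:unique}.
\end{proof}

From now on the action is normalised, with $T_d(x)=x+1$.

\begin{lemma}\label{lem:vanish}
\begin{enumerate}
\item If a curve $e$ is nonseparating or bounds a one-holed torus, then $\tau(T_e)=0$.
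\item If $d\cup e$ bounds a two-holed torus $Z$, then $\tau$ vanishes on $\Mod(\Sigma\setminus Z)$. In particular $\tau(T_e)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The curve $e$ is nonperipheral in some subsurface $W\cong\Sigma_g^1$. If $\Mod(W)$ has a global fixed point, we are done. Otherwise $T_{\partial W}$ has no fixed point by Proposition \ref{prop:exists}, and Theorem \ref{thm:MW} applies to the circle $\RR/\langle T_{\partial W}\rangle$. Lifts to $\RR$ are unique because $H^1(\Mod(W);\ZZ)=0$. So $\Mod(W)$ acts, up to semiconjugacy and orientation, by the Nielsen--Thurston action, in which $T_e$ has a fixed point.

(2) Apply Lemma \ref{lem:lantern} with $u_3$ the boundary of a one-holed torus in $Z$ and $x_3=e$. By (1) this gives $\tau(T_e)\geq0$, so $\tau(T_dT_e)\geq1$. By the chain relation $T_dT_e$ is a product of nonseparating twists in $Z$, so $\Mod(Z)$ is nonelementary. By \eqref{eq:commute}, $\tau$ is a homomorphism on $\Mod(\Sigma\setminus Z)$. It vanishes on nonseparating twists, and on the boundary twists other than $T_e$. Since $\Sigma\setminus Z$ has positive genus, it vanishes identically.
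\end{proof}

\begin{proposition}\label{prop:orders}
For each boundary component $p\neq d$ there is $m_p\in\{1,2,\dots,\infty\}$ with $\tau(T_{c_p})=1/m_p$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:lantern}, with $u_3=p$ and $x_3=c_p$, gives $\tau(T_{c_p})\geq0$. Suppose that $\tau(T_{c_p})>0$, and let $Y_p$ be the subsurface of genus $g$ cut off by $c_p$. By Proposition \ref{prop:unique}, $T_{c_p}$ generates the centraliser of the minimal model of $\Mod(Y_p)$. The twist $T_d$ commutes with $\Mod(Y_p)$, so it acts on this model as $T_{c_p}^m$ for some $m\in\ZZ$. Hence $m\,\tau(T_{c_p})=1$.
\end{proof}

\section{Rigid types}\label{sec:rigid}

We first show that a hole of order one is invisible to the action. The proof uses the following observation about the braid relation.

\begin{lemma}\label{lem:overlap}
Let $s,t$ be increasing homeomorphisms of $\RR$ with $sts=tst$. Let $I=(i_-,i_+)$ be a component of $s$ and $J=(j_-,j_+)$ a component of $t$, with $i_-<j_-<i_+<j_+$. Then $s$ moves the points of $I$ in the same direction as $t$ moves those of $J$. If this direction is to the right, then $st(I)=J$.
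\end{lemma}

\begin{proof}
Replacing $s,t$ by their inverses if necessary, assume that $s$ moves $I$ to the right. As $st$ conjugates $s$ to $t$, the interval $st(I)$ is a component of $t$ on which $t$ moves to the right. It contains $st(j_-)=s(j_-)$, which lies in $(j_-,i_+)\subset J$.
\end{proof}

\begin{proposition}\label{prop:forget}
If $m_p=1$, then the minimal model factors through the homomorphism that caps off $p$ with a disc.
\end{proposition}

\begin{proof}
Assume that the action is minimal, so that $T_p$ acts trivially. Choose disjoint nonseparating curves $a_0,a_1,a_2$ such that $a_0\cup a_1\cup d$ and $a_1\cup a_2\cup p$ bound pairs of pants. Choose a curve $b$ meeting each $a_i$ once. Write $s_i=T_{a_i}$ and $t=T_b$. All of these have fixed points.

The chain $a_0,b,a_1$ fills a two-holed torus $Z$ with $d$ as one boundary component. The chain $a_0,b,a_2$ fills a two-holed torus with $c_p$ as one boundary component. Apply Lemma \ref{lem:vanish}(2) to $\Sigma$ and to $Y_p$. By the chain relation and the hypothesis $m_p=1$,
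\begin{equation}\label{eq:chain}
\tau\big((s_0s_it)^4\big)=1\qquad(i=1,2).
\end{equation}
Each group $\langle s_i,t\rangle$, for $i=0,1,2$, has a global fixed point. Indeed the central element $(s_it)^6=(s_its_i)^4$ has fixed points by Lemma \ref{lem:vanish}(1), and its roots $s_it$ and $s_its_i$ fix all of them.

\smallskip
\noindent\textbf{Step 1: two components of $t$ in each period.}
For $i=1,2$ let $F_i$ be the common fixed set of $s_0$ and $s_i$. By \eqref{eq:chain}, $t$ has no fixed point in $F_i$. So the components of $t$ that meet $F_i$ form a bi-infinite sequence $\mathcal I_i$, with some finite number $N_i$ of terms in each period. We use two standard identities in $B_4$. The half twist $(s_0s_it)^2$ exchanges $s_0$ and $s_i$ and commutes with $t$, and its square equals $(s_0^2s_it)^3$.

The half twist shifts $\mathcal I_i$ and has translation number $1/2$, so $N_i$ is even. Choose a point $f_k\in F_i$ in the $k$-th term of $\mathcal I_i$. Then $s_0^2s_it(f_k)<f_{k+1}$, so $1/3\leq1/N_i$. Hence $N_i=2$.

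Let $\mathcal I$ be the sequence of components of $t$ that meet $F_1\cap F_2$. The closed interval between consecutive terms of $\mathcal I$ lies in a component of $\langle s_0,s_1,s_2\rangle$, so one of the $s_i$ has no fixed point in it. If $\mathcal I$ had only one term in each period, the corresponding group $\langle s_i,t\rangle$ would have no global fixed point. So $\mathcal I=\mathcal I_1=\mathcal I_2$.

\smallskip
\noindent\textbf{Step 2: $s_1s_2^{-1}$ preserves a term of $\mathcal I$.}
As $\langle s_0,t\rangle$ has a global fixed point, $s_0$ has a fixed point between some two consecutive terms $I^-<I^+$ of $\mathcal I$. For $i=1,2$, let $L_i$ be the component of $\RR\setminus F_i$ containing this point. Then $L_i$ is a component of $s_i$, with left endpoint in $I^-$ and right endpoint in $I^+$. By Lemma \ref{lem:overlap} we may assume, after inverting $s_1,s_2,t$ if necessary, that all of them move these components to the right and that
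\[ ts_i(I^-)=L_i,\qquad s_it(L_i)=I^+\qquad(i=1,2). \]

The intervals $L_1$ and $L_2$ are nested. Suppose that $L_2\subsetneq L_1$. Then $s_1(L_2)$ lies in $L_1$ to the right of $L_2$, so $s_1(L_2)\subset I^+$. Hence
\[ s_2(I^-)=t^{-1}(L_2)\subset t^{-1}s_1^{-1}(I^+)=L_1. \]
Since $s_2$ preserves $L_1$, this gives $I^-\subset L_1$, which is false. The other strict inclusion is excluded in the same way. So $L_1=L_2$, and $s_1s_2^{-1}$ preserves $I^+$.

\smallskip
\noindent\textbf{Step 3: the kernel acts trivially.}
Modulo $T_p$, the kernel $K$ of the capping homomorphism is the group of point-pushes of $p$. The element $s_1s_2^{-1}$ pushes $p$ around a loop $A$ parallel to $a_1$. The fundamental group of the capped surface is generated by $A$, $t(A)$ and the loops in $\Sigma\setminus Z$. The pushes around $A$ and $t(A)$ preserve $I^+$, because $s_1s_2^{-1}$ and $t$ do. The group $\Mod(\Sigma\setminus Z)$ commutes with $s_0,s_1,t$, so it acts on $\mathcal I$ by shifts. These shifts are trivial by Lemma \ref{lem:vanish}(2). Thus $K$ fixes the endpoints of $I^+$. As $K$ is normal and the action is minimal, $K$ acts trivially.
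\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:type}]
By Propositions \ref{prop:unique}, \ref{prop:exists} and \ref{prop:orders}, it remains to show that every type occurs. Cap the boundary components other than $d$ with marked discs and consider $\tilde\rho_O$, where $O$ has the prescribed orders. If $m_p=1$, then $T_{c_p}$ acts as $T_d$. If $2\leq m_p<\infty$, then $\tau(T_{c_p})\equiv\pm1/m_p$ modulo $\ZZ$, and Proposition \ref{prop:orders} forces $\tau(T_{c_p})=1/m_p$. If $m_p=\infty$, then $\tau(T_{c_p})$ is $0$ or $1$. It is not $1$, since by Proposition \ref{prop:forget} the parabolic $\rho_O(T_{c_p})$ would then be trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}(1)]
Pass to the minimal model. By Proposition \ref{prop:forget} we may cap off the holes of order one, and so assume that every $m_p$ is $\infty$. The action descends to an action of $\PMod(\Sigma_{g,r})$ on $S^1$. Let $*$ be the marked point that replaces $d$, let $S$ be the surface punctured at the other marked points, and let $F=\pi_1(S,*)$ be the point-pushing subgroup.

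Following \cite{MW}, we compute the Euler number of $F$ using pairs of pants. Decompose $S$ along nonseparating curves so that each pair of pants has at most one puncture. Placing $d$ in one pair of pants gives a relation \eqref{eq:lantern}, in which $P_1,P_2,P_3$ are lifts of the pushes around its boundary loops. All three have translation number zero, by Lemma \ref{lem:lantern} or because $m_p=\infty$. Their product is $x\mapsto x+1$. So every pair of pants contributes the same number $\pm1$, and the Euler number is $\pm\chi(S)$.

The subgroup $F$ is normal and nonelementary, so it acts minimally. By Theorem \ref{thm:BIW} its action is conjugate to that of a Fuchsian lattice. Such a lattice has trivial centraliser in $\mathrm{Homeo}_+(S^1)$, so the action of a mapping class is determined by the automorphism of $F$ that it induces. Thus the action on $S^1$ is conjugate to $\rho_O$, where $O=S$. Since $H^1(M;\ZZ)=0$, the action on $\RR$ is conjugate to $\tilde\rho_O$. The conjugacy preserves orientation because both actions are normalised.
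\end{proof}

\section{Flexible types}\label{sec:flex}

In this section $g\geq1$, and we use the notation of Section \ref{sub:orb}.

\begin{theorem}\label{thm:flex}
Suppose that $2\leq m_p<\infty$ for some marked point $p$. Then there is a continuous path $\rho_t$ of actions of $\PMod(\Sigma_{g,n})$ on $S^1$, with $\rho_0=\rho_O$, along which the rotation number of some element is not constant.
\end{theorem}

We may forget the marked points of order one. Let $G=\PMod(\Sigma_{g,n})$, let $S$ be the surface punctured at all marked points except $*$, and let $F=\pi_1(S,*)\leq G$. Write $Q=F/N$. The mapping class group of $S$ embeds in $\mathrm{Out}(Q)$ \cite{MH}, and $Q$ has trivial centre, so the kernel of $\rho_O$ is exactly $N$. We identify $\bar G=G/N$ with its image in $\mathrm{Homeo}_+(S^1)$, and write $\bar k$ for the image of $k\in G$.

Give $S$ a complete hyperbolic metric of finite area, with universal cover $\widetilde S$. The group $G$ acts on $\partial\widetilde S$. The quotient $\widetilde S/N$ is identified, $Q$-equivariantly, with the complement in $\HH^2$ of the preimages of the cone points.

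By a \emph{line} we mean a lift to $\widetilde S$ of a nonseparating simple closed geodesic. Form a graph whose vertices are the lines, two being adjacent if they cross, and let $\dist$ be its path metric. The group $G$ acts on this graph. It is connected, because finitely many nonseparating curves fill $S$. Fix a line $\ell_0$ and an endpoint $y_0$ of it.

\subsection{A cocycle}
Choose a simple geodesic arc in $S$ from $p$ to $p$ which closes up to a nonseparating curve, and let $\alpha$ be a lift of it to $\widetilde S$. The image of $\alpha$ in $\HH^2$ joins two distinct preimages of $p$. Let $\gamma\in N$ be a small loop around one of these. Let $\chi$ be the indicator function of one of the two arcs into which $\alpha$ divides $\partial\widetilde S$. For $k\in G$ define $c_k\colon\bar G\to\ZZ$ by
\[ c_k(f)=\sum_{h\in G,\ \bar h=f}\big(\chi(h^{-1}ky_0)-\chi(h^{-1}y_0)\big). \]

\begin{lemma}\label{lem:cocycle}
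These sums have finitely many nonzero terms, and:
\begin{enumerate}
\item $c_{kl}(f)=c_k(f)+c_l(\bar k^{-1}f)$;
\item $c_\gamma(1)=\pm1$;
\item for each $k$ there is $D$ such that, whenever $c_k(f)\neq0$, some $h$ with $\bar h=f$ satisfies $\dist(\ell_0,h\ell_0)\leq D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The geodesics $h\alpha$ with $\bar h=f$ are the lifts of a single arc in $\widetilde S/N$, which has compact closure in $\HH^2$. The sum counts, with signs, the crossings of this arc with the image of the geodesic from $y_0$ to $ky_0$. Both ends of that image leave every compact subset of $\HH^2$, since a nonseparating curve has infinite order in $Q$. So there are finitely many crossings, and (1) follows from the definition.

The image of the geodesic from $y_0$ to $\gamma y_0$ is homotopic to a path that comes in along a ray, traverses $\gamma$, and leaves along the same ray. The loop $\gamma$ crosses the image of $\alpha$ once, which gives (2).

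For (3), we first note that the lines crossing $\alpha$ form a bounded set in the graph. Simple closed geodesics stay in a compact part of $S$, so these lines meet a fixed compact segment of $\alpha$. Within a bounded distance of this segment, each of them crosses a lift of a fixed filling system of nonseparating curves, and only finitely many lifts come this close. Now fix a path of lines from $\ell_0$ to $k\ell_0$. If $h\alpha$ separates $y_0$ from $ky_0$, then it crosses some line $\ell$ of the path. So $h^{-1}\ell$ crosses $\alpha$, and $\dist(\ell,h\ell_0)$ is bounded independently of $h$.
\end{proof}

\subsection{A wandering interval}
The set of $\bar k\in\bar G$ with $\dist(\ell_0,k\ell_0)\leq D$ is infinite, since it contains the image of the stabiliser of $\ell_0$. Nevertheless it has a wandering interval. The first step of the proof is in the spirit of Birman and Series \cite{BS}.

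\begin{lemma}\label{lem:wander}
For every $D\geq0$ there is a nonempty open interval $U\subset S^1$ such that $\bar k(U)\cap U=\emptyset$ for all $k\in G$ with $\dist(\ell_0,k\ell_0)\leq D$ and $\bar k\neq1$.
\end{lemma}

\begin{proof}
We may assume that $D$ is an integer. Every nonseparating curve is isotopic in $S$ to a simple closed geodesic of $O$. So a line $\ell$ determines a geodesic $\bar\ell\subset\HH^2$ that crosses none of its $Q$-translates. This assignment is $G$-equivariant, and crossing lines give intersecting geodesics. Let $\Lambda_j\subset S^1$ be the closure of the set of endpoints of the $\bar\ell$ with $\dist(\ell_0,\ell)\leq j$. The union of the $\Lambda_j$ is dense, and for $k$ as in the statement,
\begin{equation}\label{eq:lambda}
\bar k^{\pm1}(\Lambda_j)\subset\Lambda_{j+D}.
\end{equation}

Given disjoint nonempty open intervals $A$ and $B$, the hyperbolic elements of $Q$ with repelling point in $A$ and attracting point in $B$ generate $Q$. Indeed, for $f\in Q$ choose such an element $q$ with $f(q^+)\neq q^-$; then $q^ifq^i$ is another one for large $i$. It follows that a nontrivial element of $\bar G$ cannot fix an interval pointwise, as it would induce the identity on $Q$.

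Fix $o\in\bar\ell_0$, and let $\omega\subset\HH^2$ be the axis of a filling closed geodesic of $O$, so that every complete geodesic crosses some translate of $\omega$. By Baire's theorem there is a point $\xi\in S^1$ which is fixed by no nontrivial element of $\bar G$, and such that the ray $[o,\xi)$ contains arbitrarily long segments at distance less than $1$ from translates of $\omega$.

\smallskip
\noindent\textbf{Step 1: $\xi\notin\Lambda_j$.}
Let $\eta$ be an endpoint of $\bar\ell$, where $\dist(\ell_0,\ell)\leq j$. By thinness of triangles, $[o,\eta)$ lies within a distance depending only on $j$ of the union of $j+1$ geodesics $\bar\ell_i$. If $[o,\eta)$ followed a translate of $\omega$ for a very long time, then one of the $\bar\ell_i$ would follow it very closely for a long time. As $\omega$ crosses one of its own translates, so would $\bar\ell_i$, which is impossible. So the time for which $[o,\eta)$ can follow a translate of $\omega$ is bounded in terms of $j$, and $\eta$ is not close to $\xi$.

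Let $V_j$ be the component of $S^1\setminus\Lambda_j$ containing $\xi$. These intervals are nested and shrink to $\xi$.

\smallskip
\noindent\textbf{Step 2: a length bound.}
For a hyperbolic element $q\in Q$, let $\iota(q)$ be the number of $\langle q\rangle$-orbits of $Q$-translates of its axis that cross its axis. This depends only on the linking of endpoints, so $\iota$ is invariant under $\bar G$. We claim that there is $R$ with the following property: for each $C$, only finitely many $q$ satisfy $q^-\notin V_D$, $q^+\in V_R$ and $\iota(q)\leq C$.

If $O$ has cusps, fix an invariant family of horoballs so deep that an axis entering one of them crosses a parabolic translate of itself. Let $\sigma\subset\omega$ be a segment two periods long. By compactness there are $L,\varepsilon>0$ such that every geodesic segment of length $L$ outside the horoballs crosses a translate of any geodesic that is $\varepsilon$-close to $\sigma$ along the whole of $\sigma$.

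By the choice of $\xi$, there are a translate $\sigma'$ of $\sigma$ and an integer $R$ such that every geodesic from $S^1\setminus V_D$ to $V_R$ is $\varepsilon$-close to $\sigma'$ in this sense. Suppose that the axis of $q$ is such a geodesic and that $\iota(q)\leq C$. The number of its excursions into horoballs in one period, and the length of each, are bounded in terms of $C$. Outside the horoballs, each of its segments of length $L$ is crossed by one of its translates. So the translation length of $q$ is bounded. Since the axis passes near $\sigma'$ and $Q$ is discrete, the claim follows.

\smallskip
\noindent\textbf{Step 3: conclusion.}
Choose a finite generating set of $Q$ consisting of hyperbolic elements $q$ with $q^-\notin V_0$ and $q^+\in V_{R+D}$. Let $k$ be as in the statement, and suppose that $\bar k(V_{R+D})$ meets $V_{R+D}$. For $0\leq j\leq R$, the interval $\bar k^{\pm1}(V_{j+D})$ meets $V_j$, and it misses $\Lambda_j$ by \eqref{eq:lambda}. So it is contained in $V_j$. Taking $j=R$ and $j=0$, we get $\bar k(q^+)\in V_R$ and $\bar k(q^-)\notin V_D$ for each generator $q$.

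By Step 2 there are only finitely many possibilities for the image of each generator under $\bar k$, hence only finitely many for $\bar k$. None of them fixes $\xi$. A small enough interval $U\subset V_{R+D}$ around $\xi$ therefore has the required property.
\end{proof}

\subsection{The deformation}

\begin{proof}[Proof of Theorem \ref{thm:flex}]
Take a finite presentation of $G$ as a monoid, and a word representing $\gamma$. Let $E\subset G$ be the finite set consisting of the generators and of all prefixes of the relators and of this word. Let $\Omega\subset\bar G$ be the union of the supports of the functions $c_k$, for $k\in E$. By Lemma \ref{lem:cocycle}(3), the elements of $\Omega$ have representatives $h$ with $\dist(\ell_0,h\ell_0)\leq D$, for a single $D$. Apply Lemma \ref{lem:wander} with $2D$ in place of $D$. The resulting intervals $f(U)$, for $f\in\Omega$, are pairwise disjoint.

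Let $\varphi^t$ be a flow on $S^1$ that fixes the complement of $U$ pointwise and has no fixed point in $U$ for $t\neq0$. For a function $u\colon\bar G\to\ZZ$ supported in $\Omega$, put
\[ \Theta_t(u)=\prod_{f\in\Omega}f\,\varphi^{t\,u(f)}f^{-1}. \]
The factors have disjoint supports, only finitely many of which exceed any given length. So $\Theta_t(u)$ is a homeomorphism depending continuously on $t$, and $\Theta_t(u+v)=\Theta_t(u)\Theta_t(v)$. If both $u$ and $u(\bar k^{-1}\,\cdot\,)$ are supported in $\Omega$, then $\bar k\,\Theta_t(u)\,\bar k^{-1}=\Theta_t(u(\bar k^{-1}\,\cdot\,))$.

For each generator $s$ define
\[ \rho_t(s)=\Theta_t(c_s)\,\bar s. \]
If $k$ and $ks$ both lie in $E$, then $c_s(\bar k^{-1}\,\cdot\,)=c_{ks}-c_k$ is supported in $\Omega$, and so
\[ \Theta_t(c_k)\,\bar k\cdot\Theta_t(c_s)\,\bar s=\Theta_t(c_{ks})\,\overline{ks}. \]
By induction on prefixes, every relator acts as $\Theta_t(c_1)=\mathrm{id}$. Hence $\rho_t$ is an action of $G$, depending continuously on $t$, with $\rho_0=\rho_O$. In the same way $\rho_t(\gamma)=\Theta_t(c_\gamma)$. By Lemma \ref{lem:cocycle}(2), this agrees with $\varphi^{\pm t}$ on $U$.

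Since $\rho_0$ is minimal, finitely many translates $\rho_0(k_i)(U)$ cover $S^1$. This persists for some $t_0>0$, so every orbit of $\rho_{t_0}$ meets $U$. Thus every nonempty closed invariant set contains an infinite orbit of $\gamma$. It follows that $\rho_{t_0}$ has no finite orbit and that $\gamma$ acts nontrivially in its minimal model. But $\rho_0(\gamma)$ is trivial, so $\rho_{t_0}$ is not semiconjugate to $\rho_0$.

Suppose that all rotation numbers were constant for $t\in[0,t_0]$. The cocycle $\tau(\tilde f\tilde h)-\tau(\tilde f)-\tau(\tilde h)$ would then be continuous in $t$ and constant modulo $\ZZ$, hence constant. By \cite{Ma1}, $\rho_{t_0}$ would be semiconjugate to $\rho_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}(2)]
Cap the boundary components with marked discs, with $d$ becoming $*$, and let $O$ have the given orders. Lift the path $\rho_t$ continuously on generators, starting from $\tilde\rho_O$. The relators and $T_d$ act by integer translations that vary continuously, so we obtain a path of normalised actions. Each $\tau(T_{c_p})$ varies continuously in the totally disconnected set $\{0,1,\frac12,\frac13,\dots\}$, so the type is constant. The translation number of some element is not constant. It therefore takes continuum many values, and it is an invariant of semiconjugacy.
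\end{proof}

\section{Actions on the circle and left orderings}\label{sec:circle}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
(1) Let $G=\PMod(\Sigma_{g,n})$ act nontrivially on $S^1$. There is no global fixed point, since otherwise $G$ would act on an interval without one, contrary to Theorem \ref{thm:type}. We show that the pullback $e$ of the Euler class to $M=\Mod(\Sigma_g^n)$ is zero.

By Harer's theorem \cite{Ha}, in the form given in \cite{AC}, the space $H^2(G;\QQ)$ has a basis $\kappa_1,\psi_1,\dots,\psi_n$ for $g\geq3$. Here the $\psi_i$ are, up to sign, the classes of the central extension $M\to G$. So $e$ is rationally a multiple of $\kappa_1$, and $\kappa_1$ restricts nontrivially to $\Mod(W)$ for a subsurface $W\cong\Sigma_g^1$. As $M$ is perfect, $H^2(M;\ZZ)$ is torsion free. It is therefore enough to show that $e$ vanishes rationally on $\Mod(W)$.

This is clear if $\Mod(W)$ preserves a probability measure. Otherwise $T_{\partial W}$ acts with finite order on the minimal model of $\Mod(W)$, and $\Mod(\Sigma_{g,1})$ acts on the quotient circle. By Theorem \ref{thm:MW} the Euler class of this action is $\pm\psi_1$, which vanishes on $\Mod(W)$. So a nonzero multiple of $e$ vanishes there too.

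Thus the action lifts to an action of $M$ on $\RR$, uniquely since $M$ is perfect. The lift has no global fixed point, and the boundary twists act by integer translations. By Propositions \ref{prop:unique} and \ref{prop:exists}, exactly one of these translations is nontrivial, and it generates the centraliser of the minimal model. As $x\mapsto x+1$ lies in this centraliser, the translation is by $\pm1$.

(2) Theorem \ref{thm:flex}, with all orders equal to $2$, gives continuum many semiconjugacy classes. Each of these actions lifts to $\PMod(\Sigma_{g,n-1}^1)$, as in the proof of Theorem \ref{thm:dichotomy}(2), and this group is left orderable \cite{SW}. The stabiliser of a point of $S^1$ embeds in it, by taking the lifts that have fixed points. So the stabiliser acts faithfully on an interval. Blowing up the orbit of the point and inserting this action gives a faithful action in the same semiconjugacy class.
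\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:orders}]
The dynamic realisation of a left ordering has no global fixed point. Suppose that it is normalised. Then an element is cofinal if and only if its translation number is nonzero, and the translation numbers of the action are those of the ordering \cite[Section 2]{BCG}. Part (1) now follows from Theorem \ref{thm:type}, because $\tau$ is additive on boundary twists and is nonzero on exactly one of them.

In the Nielsen--Thurston action at $d$, whose translation numbers are the coefficients $c(h,d)$, each $T_{c_p}$ has a fixed point. So this action has all orders equal to $\infty$, and part (2) follows from Theorem \ref{thm:dichotomy}(1).

For part (3), take any normalised action and a point $x\in\RR$. Order the group by comparing images of $x$, and break ties with a left ordering of the stabiliser of $x$. The resulting left ordering has the same translation numbers as the action. If $n+b\geq2$ then there is a type with some $m_p=2$, and Theorem \ref{thm:dichotomy}(2) applies.
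\end{proof}

\end{document}
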